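\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Law}{Law}

\begin{document}

\begin{center}
{\large\bf On the analytic dependence of Schramm--Loewner evolution on $\ka$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
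\end{center}

\begin{quotation}\small
The parameter $\ka$ of Schramm--Loewner evolution is commonly treated as an analytic variable, but this has been justified only for observables which can be computed explicitly. We prove analyticity without any formula. For finitely many points in the upper half-plane, the joint law of the sides on which the chordal curve passes them, of their conformal radii and of their winding angles is real analytic in $\ka\in(0,8)$ in total variation norm. In particular, it has no singularity at $\ka=4$, so that identities for simple curves carry over to non-simple ones. At a fixed time, H\"older functionals of the Loewner map at finitely many points have expectations which are analytic in $\ka$ on all of $(0,\infty)$.
\end{quotation}

\section{Introduction}

Schramm--Loewner evolution (SLE) is the family of random planar curves obtained by driving Loewner's equation with a Brownian motion run at speed $\ka$ \citep{Sch00}. Its members arise as scaling limits of loop-erased random walk ($\ka=2$; see \cite{LSW04}), of Ising interfaces ($\ka=3$ and $16/3$; see \cite{CDHKS14}) and of percolation interfaces ($\ka=6$; see \cite{Smi01}). The geometry of the curve changes abruptly with the parameter. It is simple for $\ka\le4$, touches itself for $4<\ka<8$, and fills the domain for $\ka\ge8$ \citep{RS05,LSW04}. Moreover, the laws for two different values of $\ka$ are mutually singular.

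Nevertheless, conformal field theory treats correlation functions as analytic in $\ka$. Formulas are moved from one phase to another, and they are continued to parameters without a probabilistic meaning; see the discussion in \cite{FW03}. The complex conformal field theories of \cite{GRZ18}, for instance, correspond to complex values of $\ka$ near $4$.

Where an explicit formula exists, analyticity can be read off. This is so for a single interior point, for which \cite{Sch01} computed the left passage probability and \cite{RS05} computed the moments of the conformal radius. For boundary points, \cite{FLPW24} used Coulomb gas integrals to prove that the pure partition functions of multiple SLE are real analytic in $\ka\in(0,8)$. For several interior points much less is available. The two-point passage probability at $\ka=8/3$ was predicted by \cite{SC09} and established by \cite{BJV13}, and \cite{Ale21} treats more points at the same value of $\ka$ by field-theoretic methods.

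In the absence of a formula, the known results concern continuity. \cite{KS17} showed that the law of the curve is weakly continuous in $\ka<8$. Pathwise continuity for small $\ka$ is due to \cite{JRW14}, and \cite{FTY21} extended it to $\ka<8/3$ and proved stochastic continuity for $\ka\ne8$.

This leaves open whether the multi-point observables of SLE in the bulk are analytic in $\ka$, and in particular whether they pass smoothly through the phase transition at $\ka=4$. To our knowledge, even differentiability of the two-point passage probability has not been established. The obvious approaches fail. Since the laws are mutually singular, there is no likelihood ratio to differentiate, and Wiener measure with a non-real variance does not exist as a complex measure \citep{Cam60}.

We answer the question in the affirmative for any number of points. The starting point is that $\ka$ enters only through a time change of the driving noise. The noise acts on the marked points by translation, and the heat semigroup remains an $L^2$ contraction at complex times, a fact which \cite{Nel64} used to construct Feynman integrals. The deterministic part of Loewner's equation also contracts densities in $L^2$, provided that the reference measure is hyperbolic area. As a result, an approximation of accuracy $\eps^b$ at real $\ka$ has size at most $\eps^{-A}$ at complex $\ka$. An interpolation argument in the tradition of Bernstein's theorem on polynomial approximation turns these two bounds into analyticity.

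Section \ref{sec:setting} defines the observables and their approximation. The main theorems are stated in Section \ref{sec:results}. In Section \ref{sec:app} we apply them to the transfer of identities across $\ka=4$, and Section \ref{sec:proofs} contains the proofs.

\section{Setting}\label{sec:setting}

Let $\HH$ be the upper half-plane, let $B$ be a standard Brownian motion, and set $W_t=B_{\ka t}$. Chordal SLE is defined by
\[
\partial_t g_t(z)=\frac{2}{g_t(z)-W_t},\qquad g_0(z)=z\in\HH,
\]
which can be solved up to the swallowing time $T_z\in(0,\infty]$. We write $\gamma$ for the curve from $0$ to $\infty$ which generates these maps. For $t<T_z$ put
\[
Z_t=X_t+iY_t=g_t(z)-W_t,\qquad L_t=\log g_t'(z),\qquad M_t=L_t-\log Y_t,
\]
with the branch of $L_t$ which is continuous in $t$ and starts at $0$. We write $Z_t(z)$, and so on, when the point matters. These processes satisfy
\begin{equation}\label{eq:flow}
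dZ_t=\frac{2}{Z_t}\,dt-dW_t,\qquad dL_t=-\frac{2}{Z_t^2}\,dt,\qquad d\log Y_t=-\frac{2}{|Z_t|^2}\,dt .
\end{equation}
Thus $Y$ is decreasing, and $Y^2$ decreases at rate at most $4$. If $T_z<\infty$, then $Y_t\to0$ as $t\uparrow T_z$.

For $\ka<8$ the limits
\[
S(z)=\lim_{t\uparrow T_z}\sgn X_t\in\{-1,1\},\qquad M(z)=\lim_{t\uparrow T_z}M_t\in\C
\]
exist almost surely; a proof is contained in Lemma \ref{lem:trans} below. We call $(S(z),M(z))$ the \emph{mark} of $z$. It records three classical quantities. First, $S(z)=1$ means that $\gamma$ passes to the left of $z$ \citep{Sch01}. Second, by Carath\'eodory's kernel theorem,
\[
R(z)=2e^{-\Re M(z)}=\lim_{t\uparrow T_z}\frac{2Y_t}{|g_t'(z)|}\le 2\Im z
\]
is the conformal radius at $z$ of the component of $\HH\setminus\gamma$ containing $z$. By Koebe's theorem,
\begin{equation}\label{eq:koebe}
R(z)/4\le\dist(z,\gamma\cup\R)\le R(z).
\end{equation}
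Third, $\Im M(z)=\lim\arg g_t'(z)$ is the winding angle at $z$.

For points $z_1,\dots,z_n\in\HH$ we denote by $P_\ka$ the law of
\[
(\mathbf S,\mathbf M)=\big(S(z_j),M(z_j)\big)_{j\le n}.
\]
We regard $P_\ka$ as an element of the Banach space of complex measures on $(\{-1,1\}\times\C)^n$ with the total variation norm $\|\cdot\|$.

We approximate the evolution by the usual composition of slit maps, as in \cite{Bau03}. In addition, we randomise the initial state and stop each point when it comes close to the real line. The parameters are as follows.

\begin{condition}\label{cond} We assume:
\begin{itemize}
\item[(a)] The points $z_1,\dots,z_n\in\HH$ are distinct.
\item[(b)] $\eps=2^{-m}$ and $\tau=\eps^{12}$, where $m\ge1$ is an integer so large that $2\eps<\min_j\Im z_j$.
\item[(c)] $N=N_m$ is an integer with $1\le N\le\eps^{-19}$, and $\delta=\delta_m$ satisfies $\eps\le\delta\le1$.
\end{itemize}
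\end{condition}

Let $\zeta_j$ be uniform on the disc $\{|\zeta|\le\eps^4\}$ and let $\xi_j$ be uniform on the square $[0,\delta]+i[0,\delta]$, all independent of each other and of $W$. Point $j$ starts in the state $(z_j+\zeta_j,\xi_j)\in\HH\times\C$. In step $k=1,\dots,N$, every point which has not yet been stopped is updated by
\begin{equation}\label{eq:step}
(z,l)\longmapsto\big(\varphi(z)-(W_{k\tau}-W_{(k-1)\tau}),\ l+\log\varphi'(z)\big),\qquad \varphi(z)=\sqrt{z^2+4\tau}\in\HH .
\end{equation}
Here $\log\varphi'(z)=-\frac12\log(1+4\tau/z^2)$ with the principal branch. A point is stopped after the first step which brings its imaginary part to $\eps$ or below, and after step $N$ at the latest. In particular, \eqref{eq:step} is applied only when $\Im z>\eps>2\sqrt\tau$, where it is well defined.

Let $k_j$ be the last step made by point $j$, put $t_j=k_j\tau$, and let $(\wt Z_j,\wt L_j)$ be its final state. Note that $t_j$, $\wt Z_j$ and $\wt L_j-\xi_j$ do not depend on $\xi=(\xi_1,\dots,\xi_n)$. Finally, set
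\[
\mathcal K=\big\{(z,l)\in\HH\times\C:\ |\Re z|\le\eps^{-9},\ \Im z\ge\eps/2,\ |l|\le\eps^{-1}\big\},
\]
and let $\nu_m(\ka)$ be the restriction to $\mathcal K^n$ of the law of $(\wt Z_j,\wt L_j)_{j\le n}$.

\section{Results}\label{sec:results}

We will not estimate derivatives in $\ka$. Instead we use a criterion which asks for a crude bound at complex parameters and for a rate of convergence at real ones. It is a form of the classical two-constants argument. The real bound need not be uniform in $\ka$, apart from its exponent.

\begin{lemma}\label{lem:crit}
Let $\ka_0\in\R$, let $r,A,b>0$, and put $D=\{\ka\in\C:|\ka-\ka_0|\le r\}$. Let $f_m$ be holomorphic in a neighbourhood of $D$ with values in a complex Banach space, and let $f$ be defined on $D\cap\R$. Suppose that, for all large $m$,
\[
\sup_{\ka\in D}\|f_m(\ka)\|\le C\,2^{Am}\qquad\text{and}\qquad\|f_m(\ka)-f(\ka)\|\le C_\ka\,2^{-bm}\quad\text{for each }\ka\in D\cap\R,
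\]
with finite constants $C$ and $C_\ka$. Then $f_m$ converges locally uniformly on the disc $\{|\ka-\ka_0|<rb/(2(A+b))\}$. In particular, $f$ extends holomorphically to this disc.
\end{lemma}

The first hypothesis is supplied by the next lemma, which is the only place where complex parameters meet the Loewner equation.

\begin{lemma}\label{lem:complex}
Under Condition \ref{cond}, the map $\ka\mapsto\nu_m(\ka)$ extends to a holomorphic map from $\{\Re\ka>0\}$ into the complex measures on $(\HH\times\C)^n$. On this half-plane,
\[
\|\nu_m(\ka)\|\le C\,2^{30nm},
\]
where $C$ depends only on $z_1,\dots,z_n$.
\end{lemma}

The second hypothesis only involves genuine SLE curves, and verifying it leads to our main result.

\begin{theorem}\label{thm:main}
Let $z_1,\dots,z_n\in\HH$ be distinct. Then $\ka\mapsto P_\ka$ is real analytic on $(0,8)$ in total variation norm. More precisely, for every $\ka_0\in(0,8)$ there is $\rho>0$, depending neither on $n$ nor on the points, such that $P_\ka$ extends holomorphically to $\{\ka\in\C:|\ka-\ka_0|<\rho/n\}$.
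\end{theorem}

Hence $\E F(\mathbf S,\mathbf M)$ is real analytic in $\ka\in(0,8)$ for every bounded measurable $F$. This includes all $n$-point passage probabilities. The conclusion extends to mixed moments of the conformal radii, in the whole range of exponents in which the one-point moments are finite.

\begin{corollary}\label{cor:moments}
Let $z_1,\dots,z_n\in\HH$ be distinct, let $\lambda_1,\dots,\lambda_n\in\R$, and let $F$ be bounded and measurable. Then
\[
\ka\longmapsto\E\Big[F(\mathbf S,\mathbf M)\prod_{j=1}^nR(z_j)^{\lambda_j}\Big]
\]
is finite and real analytic on $\{\ka\in(0,8):\ka/8-1<\min_j\lambda_j\}$.
\end{corollary}

At a fixed time, even $\ka=8$ is not a singularity. To state this, collapse the real line to a single point $\partial$, and equip $\HH\cup\{\partial\}$ with the metric
\[
d(z,w)=\min\{|z-w|,\ \Im z+\Im w\},\qquad d(z,\partial)=\Im z .
\]
We put $Z_t(z)=\partial$ and $Y_t(z)=0$ for $t\ge T_z$.

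\begin{theorem}\label{thm:time}
Let $z_1,\dots,z_n\in\HH$ be distinct, let $t>0$, and let $F$ be a bounded H\"older continuous function on $(\HH\cup\{\partial\})^n$. Then $\ka\mapsto\E F(Z_t(z_1),\dots,Z_t(z_n))$ is real analytic on $(0,\infty)$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] The interval in Theorem \ref{thm:main} is optimal. For small $s>0$, the function $\ka\mapsto\PP(R(z)>s)$ is not identically zero on $(0,8)$, but it vanishes in the space-filling range $\ka\ge8$. It is therefore singular at $\ka=8$.
\item[(b)] Some restriction on the observables is necessary, because the laws of the whole curve are mutually singular. Also, Theorem \ref{thm:time} has no version in total variation. For large $t$, the probability that $Z_t(z)=\partial$ vanishes for $\ka\le4$ but not for $\ka=6$.
\item[(c)] Our complex neighbourhood shrinks as $n$ grows. For $n=1$, Schramm's formula is holomorphic on the whole disc $|\ka-4|<4$, and our method does not decide whether this persists for general $n$. Neither does it cover the multi-point Green's functions, which correspond to the excluded exponent $\lambda_j=\ka/8-1$.
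\end{itemize}
\end{remark}

\section{Application}\label{sec:app}

Theorem \ref{thm:main} shows that the two-point formula of \cite{SC09} is the constant term of a convergent power series in $\ka-8/3$, and that the $n$-point passage probabilities have canonical values at complex $\ka$ near $4$. Combined with the identity theorem, it also gives the following transfer principle.

\begin{corollary}\label{cor:transfer}
Let $\Phi_1(\ka)$ and $\Phi_2(\ka)$ be expectations of bounded measurable functions of the marks of finitely many points. If $\Phi_1=\Phi_2$ on a set with an accumulation point in $(0,8)$, then $\Phi_1=\Phi_2$ on $(0,8)$.
\end{corollary}

We illustrate this with reversibility. \cite{Zha08} proved that, for $\ka\le4$, the image of $\gamma$ under $z\mapsto-1/z$ is a time-reversed SLE, up to parametrisation. By conformal covariance of the conformal radius,
\begin{equation}\label{eq:rev}
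\big(R(z_j)\big)_{j\le n}\quad\text{and}\quad\big(|z_j|^2R(-1/z_j)\big)_{j\le n}\quad\text{have the same law}
\end{equation}
for $\ka\le4$ and all choices of points. Corollary \ref{cor:transfer} extends \eqref{eq:rev} to all $\ka<8$.

By \eqref{eq:koebe}, the set $\gamma\cap\HH$ is determined by the values of $R$ on a countable dense set, as it consists of the points near which these values are not bounded away from zero. Consequently the law of $\gamma\cap\HH$ is invariant under $z\mapsto-1/z$ for $\ka\in(4,8)$ as well.

This last statement is known, since \cite{MS16} proved reversibility of the curve itself by means of imaginary geometry. The point of the example is that, for the range of the curve, the non-simple case follows from the simple one without further geometric input.

\section{Proofs}\label{sec:proofs}

The letter $C$ denotes finite constants whose value may differ between occurrences. They never depend on $m$. They may depend on the points and, in statements about a real parameter, on $\ka$.

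\subsection{Proof of Lemma \ref{lem:crit}}

The logarithm of the norm of a holomorphic function with values in a Banach space is subharmonic. Therefore
\[
v_m=\max\big\{-b,\ m^{-1}\log_2\|f_{m+1}-f_m\|\big\}
\]
is continuous and subharmonic near $D$. By assumption, $-b\le v_m\le A+C/m$ on $D$, and $v_m(\ka)\to-b$ for every $\ka\in D\cap\R$.

Let $\ka=\ka_0+w$ lie in the open upper or lower half of $D$. Seen from $\ka$, the harmonic measure of the semicircle in this half-disc is
\[
\frac2\pi\Big|\arg\frac{r+w}{r-w}\Big|\le\frac{4|w|}{\pi r}.
\]
Bounding $v_m(\ka)$ by its integral against harmonic measure and using dominated convergence on the diameter, we get
\[
\limsup_{m\to\infty}v_m(\ka)\le-b+(A+b)\frac{4|w|}{\pi r}.
\]
This also holds for real $w$. If $|w|<rb/(2(A+b))$, the right hand side is less than $-b/3$.

We now use Hartogs' lemma \citep[Theorem 1.6.13]{Hor90}. It states that if subharmonic functions on an open set are locally uniformly bounded above and have pointwise upper limit at most $a$, then for every $a'>a$ they are eventually at most $a'$ on any given compact subset. Hence $\|f_{m+1}-f_m\|\le2^{-bm/4}$ for large $m$, uniformly on compact subsets of the smaller disc. The claim follows. \qed

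\subsection{Proof of Lemma \ref{lem:complex}}

On $\HH\times\C$ let $\mu$ be the product of hyperbolic area $y^{-2}\,dx\,dy$ and Lebesgue measure on $\C$, where $z=x+iy$. All densities below are taken with respect to $\mu^{\otimes n}$, and $\|\cdot\|_2$ is the norm of $L^2(\mu^{\otimes n})$. The density $\psi_0$ of the initial state is bounded by $C(\eps^{-8}\delta^{-2})^n$ and integrates to one. Since $\delta\ge\eps$,
\begin{equation}\label{eq:sizes}
\|\psi_0\|_2\le C\eps^{-5n},\qquad\mu^{\otimes n}(\mathcal K^n)^{1/2}=(4\pi\eps^{-12})^{n/2}\le C\eps^{-6n}.
\end{equation}

For $I\subset\{1,\dots,n\}$ we introduce two operators on $L^2(\mu^{\otimes n})$, corresponding to the two parts of \eqref{eq:step}.

Let $\Gamma_I$ be the map which applies $(z,l)\mapsto(\varphi(z),l+\log\varphi'(z))$ to the coordinates in $I$ and fixes the others. We define it on the set $O_I$ where $\Im z>\eps$ in all coordinates belonging to $I$. It is a diffeomorphism onto its image. It acts on the $l$-variables by translations, so its Jacobian $J_I$ with respect to $\mu^{\otimes n}$ is the product, over the coordinates in $I$, of the factors
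\[
\Big(\frac{|\varphi'(z)|\,\Im z}{\Im\varphi(z)}\Big)^2 .
\]
Each factor is at least $1$, by the Schwarz--Pick lemma applied to $\varphi^{-1}:\HH\to\HH$. Let $U_I\psi$ be the density of the image of $1_{O_I}\psi\,\mu^{\otimes n}$ under $\Gamma_I$. It equals $(\psi/J_I)\circ\Gamma_I^{-1}$ on $\Gamma_I(O_I)$ and vanishes elsewhere. Thus
\[
\|U_I\psi\|_2^2=\int_{O_I}\frac{|\psi|^2}{J_I}\,d\mu^{\otimes n}\le\|\psi\|_2^2 .
\]
The operator $U_I$ does not depend on $\ka$.

Next, let $G_I(\ka)$ describe the effect on densities of translating the real parts $x_j$, $j\in I$, by one common centred Gaussian variable of variance $\ka\tau$. The measure $\mu^{\otimes n}$ is invariant under these translations. After a Fourier transform in $x_1,\dots,x_n$, with dual variables $p_1,\dots,p_n$, the operator $G_I(\ka)$ is multiplication by
\[
\exp\Big(-\frac{\ka\tau}{2}\Big(\sum_{j\in I}p_j\Big)^2\Big).
\]
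This formula defines $G_I(\ka)$ for all $\ka$ with $\Re\ka>0$. The resulting operators have norm at most $1$, and they depend holomorphically on $\ka$ in operator norm.

We now decompose according to the value $\mathbf k=(k_1,\dots,k_n)\in\{1,\dots,N\}^n$ of the vector of last steps. For fixed $\mathbf k$, let $I_i=\{j:k_j\ge i\}$. Let $E_{\mathbf k}$ be the set of states in which the $j$th point has imaginary part at most $\eps$ for every $j$ with $k_j<N$. Put
\[
\psi_{\mathbf k}(\ka)=1_{E_{\mathbf k}}\,G_{I_N}(\ka)U_{I_N}\cdots G_{I_1}(\ka)U_{I_1}\psi_0 .
\]
The indicators contained in the $U_{I_i}$ express that point $j$ is not stopped before step $k_j$. After that step its state no longer changes, so $1_{E_{\mathbf k}}$ expresses that it is stopped at step $k_j$. For real $\ka>0$, therefore, $\psi_{\mathbf k}(\ka)$ is the density of the final state on the event that the last steps are given by $\mathbf k$. It follows that
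\[
\nu_m(\ka)=\sum_{\mathbf k}1_{\mathcal K^n}\,\psi_{\mathbf k}(\ka)\,\mu^{\otimes n}.
\]
The right hand side is holomorphic on $\{\Re\ka>0\}$, and $\|\psi_{\mathbf k}(\ka)\|_2\le\|\psi_0\|_2$ there. By the Cauchy--Schwarz inequality and \eqref{eq:sizes}, its total variation is at most $CN^n\eps^{-11n}\le C\eps^{-30n}$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

We need three estimates for real $\ka$, whose proofs are postponed to the end of this section. The first says that the mark of a point is essentially settled once the point is close to the real line.

\begin{lemma}\label{lem:trans}
For every compact interval $J\subset(0,8)$ there is $c\in(0,1)$ with the following property. Let $\ka\in J$ and $z\in\HH$. Then $S(z)$ and $M(z)$ exist almost surely. Moreover, for all sufficiently small $\eps$, outside an event of probability at most $C\eps^c$:
\begin{itemize}
\item[(a)] $Y_t\le\eps/2$ for some $t\le\eps^{-7}$ with $t<T_z$;
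\item[(b)] for every $t<T_z$ with $Y_t\le2\eps$ we have $|X_t|\ge Y_t$, $\sgn X_t=S(z)$ and $|M_t-M(z)|\le C\eps^c$.
\end{itemize}
\end{lemma}

The second compares the approximation with the true evolution. Let $\wt W_t=W_{\lfloor t/\tau\rfloor\tau}$ and
\[
\Omega_m=\Big\{\sup_{t\le\eps^{-7}}|W_t|\le\eps^{-7},\ \ \sup_{t\le\eps^{-7}}|W_t-\wt W_t|\le\eps^4\Big\}.
\]

\begin{lemma}\label{lem:stab}
Assume Condition \ref{cond} and let $\ka>0$. Then $\PP(\Omega_m^c)\le C\eps^7$. For large $m$, on $\Omega_m$ and for every $j$, we have $t_j<T_{z_j}$, $(\wt Z_j,\wt L_j)\in\mathcal K$ and
\[
|\wt Z_j-Z_{t_j}(z_j)|\le C\eps^3,\qquad|\wt L_j-\xi_j-L_{t_j}(z_j)|\le\eps .
\]
\end{lemma}

The third allows us to pass from closeness of random variables to closeness in total variation.

\begin{lemma}\label{lem:shift}
Let $z_1,\dots,z_n\in\HH$ be distinct and let $\ka\in(0,8)$. Then $\|\Law(\mathbf S,\mathbf M+h)-P_\ka\|\le C|h|$ for all $h\in\C^n$.
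\end{lemma}

Fix $\ka_0\in(0,8)$. Put $r=\min\{\ka_0,8-\ka_0\}/2$ and $J=[\ka_0-r,\ka_0+r]$, and take $c$ from Lemma \ref{lem:trans}. We run the approximation with $N=\eps^{-19}$ and $\delta=\eps^{c/2}$. Let $f_m(\ka)$ be the image of $\nu_m(\ka)$ under the map which applies
\[
\pi(z,l)=(\sgn\Re z,\ l-\log\Im z)
\]
to each coordinate, with the convention $\sgn0=1$. By Lemma \ref{lem:complex}, $f_m$ is holomorphic on $\{\Re\ka>0\}$ and satisfies $\|f_m\|\le C2^{30nm}$ there.

Now let $\ka\in J$ and let $m$ be large. Let $\mathcal G$ be the event that $\Omega_m$ occurs and that (a) and (b) of Lemma \ref{lem:trans} hold for all $z_j$. It depends on $W$ only, and $\PP(\mathcal G^c)\le C\eps^c$.

On $\mathcal G$ we have $Y_{t_j}(z_j)\le2\eps$ for every $j$. Indeed, if $\Im\wt Z_j\le\eps$, this follows from Lemma \ref{lem:stab}. Otherwise $t_j=N\tau=\eps^{-7}$, and it follows from (a). Since $\Im\wt Z_j\ge\eps/2$, Lemma \ref{lem:stab} also gives $Y_{t_j}(z_j)\ge\eps/4$. By (b), $|X_{t_j}(z_j)|\ge\eps/4$, which exceeds $C\eps^3$. Hence
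\[
\sgn\Re\wt Z_j=\sgn X_{t_j}(z_j)=S(z_j),\qquad|\log\Im\wt Z_j-\log Y_{t_j}(z_j)|\le C\eps^2 .
\]
Combining this with the remaining bounds in Lemmas \ref{lem:trans} and \ref{lem:stab}, we find that on $\mathcal G$ the final state lies in $\mathcal K^n$ and
\[
\pi(\wt Z_j,\wt L_j)=\big(S(z_j),\ M(z_j)+h_j+\xi_j\big),\qquad|h_j|\le C\eps^c .
\]
Here $h=(h_1,\dots,h_n)$ is a function of $W$ and the $\zeta_j$ only.

Conditionally on these variables, $\xi$ is uniform on a cube of side $\delta$ in $\R^{2n}$. Translating it by $h$ changes its law by at most $C|h|/\delta$ in total variation. Therefore
\[
\|f_m(\ka)-\Law(\mathbf S,\mathbf M+\xi)\|\le2\PP(\mathcal G^c)+C\eps^c/\delta\le C\eps^{c/2}.
\]
Conditioning on $\xi$ instead, Lemma \ref{lem:shift} gives $\|\Law(\mathbf S,\mathbf M+\xi)-P_\ka\|\le C\delta$. We conclude that
\[
\|f_m(\ka)-P_\ka\|\le C2^{-cm/2}\qquad\text{for each }\ka\in J.
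\]
Lemma \ref{lem:crit} applies with $A=30n$ and $b=c/2$. It yields a holomorphic extension to a disc of radius at least $rc/(124n)$, and $r$ and $c$ depend on $\ka_0$ only. \qed

\subsection{Proof of Corollary \ref{cor:moments}}

We use the multi-point estimate of \citet[Theorem 1.1]{RZ17}. For $\ka\in(0,8)$ and distinct $z_1,\dots,z_n\in\HH$, it gives
\[
\PP\big(\dist(z_j,\gamma)\le s_j\text{ for all }j\big)\le C\prod_{j=1}^ns_j^{1-\ka/8},\qquad s_1,\dots,s_n>0 .
\]
Write $R_j=R(z_j)$. By \eqref{eq:koebe}, the same bound holds for $\PP(R_j\le s_j\text{ for all }j)$; indices with $s_j\ge\Im z_j$ may simply be dropped from the event. Since $R_j\le2\Im z_j$, summing over dyadic scales shows that
\begin{equation}\label{eq:mom}
\E\prod_{j=1}^nR_j^{\alpha_j}<\infty\qquad\text{whenever }\min_j\alpha_j>\ka/8-1 .
\end{equation}

Let $\ka_0$ belong to the set in the statement. Choose $r,b>0$ so small that $P_\ka$ is holomorphic near $D=\{|\ka-\ka_0|\le r\}$, that $D\cap\R\subset(0,8)$, and that $\ka/8-1<\min_j\lambda_j-b$ on $D\cap\R$. Regarding $R_j$ as a function of the $j$th mark, put $w=\prod_jR_j^{\lambda_j}$ and
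\[
f_m(\ka)=\int F\,w\,1_{\{2^{-m}\le R_j\le2\Im z_j\text{ for all }j\}}\,dP_\ka .
\]
These functions are holomorphic near $D$ and bounded there by $C2^{Am}$ with $A=1+\sum_j|\lambda_j|$. For real $\ka\in D$, the distance between $f_m(\ka)$ and the expectation in question is at most
\[
\|F\|_\infty\,2^{-bm}\sum_{j=1}^n\E\big[wR_j^{-b}\big],
\]
and the sum is finite by \eqref{eq:mom}. Lemma \ref{lem:crit} applies. \qed

\subsection{Proof of Theorem \ref{thm:time}}

Let $\alpha\in(0,1]$ be a H\"older exponent of $F$. Take $N=\lfloor t/\tau\rfloor$ and $\delta=1$, which is admissible for large $m$. Let $f_m(\ka)$ be the integral of $F$, evaluated at the $n$ coordinates in $\HH$, against $\nu_m(\ka)$. By Lemma \ref{lem:complex}, $f_m$ is holomorphic on $\{\Re\ka>0\}$ and bounded there by $C2^{30nm}$.

Let $\ka>0$, let $m$ be large, and work on $\Omega_m$. If $\Im\wt Z_j\le\eps$, then $Y_t(z_j)\le Y_{t_j}(z_j)\le2\eps$ by Lemma \ref{lem:stab}, so that $d(\wt Z_j,Z_t(z_j))\le3\eps$.

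Otherwise $t_j=N\tau\in(t-\tau,t]$ and $Y_{t_j}(z_j)\ge\eps-C\eps^3$. Since $Y^2$ decreases at rate at most $4$, we have $Y_s(z_j)\ge\eps/2$ for $s\in[t_j,t]$. Then \eqref{eq:flow} gives
\[
|Z_t(z_j)-Z_{t_j}(z_j)|\le4\tau/\eps+\eps^4 .
\]
Together with Lemma \ref{lem:stab}, this again yields $d(\wt Z_j,Z_t(z_j))\le3\eps$.

Consequently
\[
|f_m(\ka)-\E F(Z_t(z_1),\dots,Z_t(z_n))|\le C\eps^\alpha+C\eps^7\le C2^{-\alpha m},
\]
and Lemma \ref{lem:crit} applies at every $\ka_0>0$. \qed

\subsection{Proof of Lemma \ref{lem:trans}}

Following \cite{Sch01} and \cite{RS05}, we use the clock
\[
u=\log(Y_0/Y_t)=\int_0^t\frac{2}{|Z_s|^2}\,ds .
\]
Let $Q_u$ be the value of $X/Y$ at clock time $u$. By \eqref{eq:flow} and It\^o's formula,
\begin{equation}\label{eq:Q}
dQ_u=2Q_u\,du+\sqrt{\tfrac\ka2(1+Q_u^2)}\,d\widehat B_u,\qquad\frac{dM}{du}=\frac{2i}{Q_u+i},\qquad\frac{dt}{du}=\frac{Y_0^2e^{-2u}}2(1+Q_u^2),
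\end{equation}
for a Brownian motion $\widehat B$.

The clock tends to infinity as $t\uparrow T_z$. Indeed, if it stayed bounded, then $Y$ would be bounded away from zero, which forces $T_z=\infty$. But $Q$ would be bounded as well, because its equation has Lipschitz coefficients, and the last relation in \eqref{eq:Q} would give $T_z<\infty$.

The generator of $Q$ is $\mathcal A=\frac\ka4(1+q^2)\partial_q^2+2q\partial_q$. For $\ka<8$ we have $\mathcal A(1+q^2)\le8(1+q^2)$, and hence $\E(1+Q_u^2)\le(1+Q_0^2)e^{8u}$. By \eqref{eq:Q}, the expected time needed to reach clock value $u$ is at most $|z|^2e^{6u}$. Taking $u=\log(2Y_0/\eps)$ and using Markov's inequality, we see that (a) fails with probability at most $C\eps$.

For (b), choose $p\in(0,1]$ with $p<8/\max J-1$, and let $V(q)=(1+q^2)^{-p/2}$. A direct computation gives
\[
\frac{\mathcal AV(q)}{V(q)}=-\frac{\ka p}4\cdot\frac1{1+q^2}-p\Big(2-\frac{\ka(p+1)}4\Big)\frac{q^2}{1+q^2}.
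\]
This is at most $-2c$, where
\[
c=\frac p2\,\min_{\ka\in J}\,\min\Big\{\frac\ka4,\ 2-\frac{\ka(p+1)}4\Big\}\in(0,1).
\]
Thus $e^{2cu}V(Q_u)$ is a non-negative supermartingale with initial value at most $1$.

Put $u_0=\log(Y_0/(2\eps))$. By the maximal inequality, outside an event of probability at most $e^{-cu_0}=C\eps^c$ this supermartingale stays below $e^{cu_0}$. In that case, as $p\le1$,
\[
(1+Q_u^2)^{-1/2}\le V(Q_u)\le e^{-cu}\qquad\text{for all }u\ge u_0 .
\]
For small $\eps$ it follows that $|Q_u|\ge1$ on $[u_0,\infty)$, so the sign of $Q$ is constant there. By \eqref{eq:Q}, $|dM/du|\le2e^{-cu}$ on the same interval. Hence $M_t$ converges, and it stays within $C\eps^c$ of its limit from clock time $u_0$ on. This proves (b). Letting $\eps\to0$ shows that both limits exist almost surely. \qed

\subsection{Proof of Lemma \ref{lem:stab}}

By Doob's inequality and the Gaussian maximal inequality,
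\[
\PP(\Omega_m^c)\le\ka\eps^7+2\eps^{-19}\exp\big(-\eps^{-4}/(2\ka)\big)\le C\eps^7 .
\]
The rest of the argument is deterministic. It adapts to the forward flow a stability estimate of \cite{JRW14}.

Fix $j$, and let $\wt g_t$ solve Loewner's equation with driving function $\wt W$. Put
\[
\wt Z_t=\wt g_t(z_j+\zeta_j)-\wt W_t,\qquad\wt Y_t=\Im\wt Z_t,\qquad\wt L_t=\xi_j+\log\wt g_t'(z_j+\zeta_j).
\]
Since $\wt W$ is constant between multiples of $\tau$, the pair $(\wt Z_{k\tau},\wt L_{k\tau})$ is the state of point $j$ after step $k\le k_j$. Before the last step the imaginary part exceeds $\eps$. Therefore $\wt Y_t^2\ge\eps^2-4\tau$, and so $\wt Y_t\ge\eps/2$, for $t\le t_j$. Note also that $t_j\le N\tau\le\eps^{-7}$.

Work on $\Omega_m$. Let $t'$ be the minimum of $t_j$ and the first time at which $Y_t=Y_t(z_j)$ equals $\eps/4$; then $t'<T_{z_j}$. For $t\le t'$ put
\[
\Delta_t=|g_t(z_j)-\wt g_t(z_j+\zeta_j)|+\eps^4 .
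\]
Then $|Z_t-\wt Z_t|\le\Delta_t$ and $\Delta_0\le2\eps^4$. For almost every $t$,
\[
\frac{d\Delta_t}{dt}\le\frac{2|Z_t-\wt Z_t|}{|Z_t||\wt Z_t|}\le\Delta_t\big(|Z_t|^{-2}+|\wt Z_t|^{-2}\big).
\]
Gronwall's lemma and the last equation in \eqref{eq:flow}, which holds for both flows, yield
\[
\Delta_t\le2\eps^4\Big(\frac{Y_0\wt Y_0}{Y_t\wt Y_t}\Big)^{1/2}\le C\eps^3 .
\]
For large $m$ this implies $Y_{t'}\ge\eps/2-C\eps^3>\eps/4$. Hence $t'=t_j$, and the first bound of the lemma follows.

On $[0,t_j]$ both $|Z_t|$ and $|\wt Z_t|$ are at least $\eps/4$. Thus
\[
|Z_t^{-2}-\wt Z_t^{-2}|\le\frac{4\Delta_t}{\eps}\big(|Z_t|^{-2}+|\wt Z_t|^{-2}\big).
\]
Integrating and using \eqref{eq:flow} once more, we obtain
\[
|\wt L_{t_j}-\xi_j-L_{t_j}|\le C\eps^2\log(1/\eps)\le\eps
\]
for large $m$. Finally,
\[
|\Re\wt Z_{t_j}|\le|z_j|+1+\eps^{-7}+4\eps^{-8}\le\eps^{-9},\qquad|\wt L_{t_j}|\le|\xi_j|+\log(\wt Y_0/\wt Y_{t_j})\le\eps^{-1}
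\]
for large $m$, so the final state lies in $\mathcal K$. \qed

\subsection{Proof of Lemma \ref{lem:shift}}

We use H\"ormander's theorem in its probabilistic form \citep[Section 2.1 and Theorem 2.3.3]{Nua06}. Consider an equation $dx_t=V_0(x_t)\,dt+V_1\,dB_t$ in $\R^d$, where $V_1$ is constant and $V_0$ is smooth with bounded derivatives of all orders. If the iterated Lie brackets of $V_0$ and $V_1$ span $\R^d$ at the starting point, then $x_t$ has a density in the Schwartz class for every $t>0$. Bracket conditions of this kind have been used for SLE by \cite{Dub15} and \cite{KV26} to obtain smoothness in the marked points.

Let $y=\min_j\Im z_j$ and $t_0=y^2/8$. Up to time $t_0$ we have $Y_t(z_j)\ge y/\sqrt2$ for all $j$. Hence, after cutting off the coefficients in \eqref{eq:flow} where an imaginary part is below $y/2$, the process $(Z_t(z_j),L_t(z_j))_{j\le n}$ solves an equation of the above form in $\C^{2n}=\R^{4n}$ on $[0,t_0]$. The vector $V_1$ is a non-zero multiple of the common translation of all real parts. At the starting point, the $k$-fold bracket of $V_1$ with $V_0$ is therefore a non-zero multiple of the $k$th derivative at $x=0$ of
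\[
x\longmapsto\Big(\frac2{z_j+x},\ -\frac2{(z_j+x)^2}\Big)_{j\le n},\qquad x\in\R .
\]

Suppose that a real linear functional annihilates these derivatives for all $k\ge1$. Write it as $(v_j,w_j)_j\mapsto\Re\sum_j(a_jv_j+b_jw_j)$ with $a_j,b_j\in\C$. Then the rational function
\[
x\longmapsto\sum_{j=1}^n\Big(\frac{a_j}{z_j+x}-\frac{b_j}{(z_j+x)^2}+\frac{\bar a_j}{\bar z_j+x}-\frac{\bar b_j}{(\bar z_j+x)^2}\Big)
\]
is constant. The $2n$ points $-z_j$ and $-\bar z_j$ are distinct, so all $a_j$ and $b_j$ vanish. Thus the brackets span $\R^{4n}$, and $(Z_{t_0}(z_j),L_{t_0}(z_j))_{j\le n}$ has a Schwartz density. In particular, translating its $L$-coordinates by $h$ changes its law by at most $C|h|$ in total variation.

Let $S'$ and $M'$ denote the marks for the evolution driven by $W_{t_0+\cdot}-W_{t_0}$, which is independent of the past. By the flow property and the chain rule,
\[
S(z_j)=S'(Z_{t_0}(z_j)),\qquad M(z_j)=L_{t_0}(z_j)+M'(Z_{t_0}(z_j)).
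\]
Hence $P_\ka$ and $\Law(\mathbf S,\mathbf M+h)$ are the images, under one and the same Markov kernel, of the law of the state at time $t_0$ and of its translate. Markov kernels do not increase the total variation distance, which proves the lemma. \qed

\begin{thebibliography}{99}\small

\bibitem[Alekseev(2021)]{Ale21}
Alekseev, O. (2021). Multi-point passage probabilities and Green's functions for SLE$_{8/3}$. arXiv:2102.05974.

\bibitem[Bauer(2003)]{Bau03}
Bauer, R. O. (2003). Discrete L\"owner evolution. \emph{Ann. Fac. Sci. Toulouse Math.} 12, 433--451.

\bibitem[Beliaev and Johansson Viklund(2013)]{BJV13}
Beliaev, D. and Johansson Viklund, F. (2013). Some remarks on SLE bubbles and Schramm's two-point observable. \emph{Comm. Math. Phys.} 320, 379--394.

\bibitem[Cameron(1960)]{Cam60}
Cameron, R. H. (1960). A family of integrals serving to connect the Wiener and Feynman integrals. \emph{J. Math. and Phys.} 39, 126--140.

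\bibitem[Chelkak et al.(2014)]{CDHKS14}
Chelkak, D., Duminil-Copin, H., Hongler, C., Kemppainen, A. and Smirnov, S. (2014). Convergence of Ising interfaces to Schramm's SLE curves. \emph{C. R. Math. Acad. Sci. Paris} 352, 157--161.

\bibitem[Dub\'edat(2015)]{Dub15}
Dub\'edat, J. (2015). SLE and Virasoro representations: localization. \emph{Comm. Math. Phys.} 336, 695--760.

\bibitem[Feng et al.(2024)]{FLPW24}
Feng, Y., Liu, M., Peltola, E. and Wu, H. (2024). Multiple SLEs for $\ka\in(0,8)$: Coulomb gas integrals and pure partition functions. arXiv:2406.06522.

\bibitem[Friedrich and Werner(2003)]{FW03}
Friedrich, R. and Werner, W. (2003). Conformal restriction, highest-weight representations and SLE. \emph{Comm. Math. Phys.} 243, 105--122.

\bibitem[Friz et al.(2021)]{FTY21}
Friz, P. K., Tran, H. and Yuan, Y. (2021). Regularity of SLE in $(t,\ka)$ and refined GRR estimates. \emph{Probab. Theory Related Fields} 180, 71--112.

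\bibitem[Gorbenko et al.(2018)]{GRZ18}
Gorbenko, V., Rychkov, S. and Zan, B. (2018). Walking, weak first-order transitions, and complex CFTs II. Two-dimensional Potts model at $Q>4$. \emph{SciPost Phys.} 5, 050.

\bibitem[H\"ormander(1990)]{Hor90}
H\"ormander, L. (1990). \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed. North-Holland.

\bibitem[Johansson Viklund et al.(2014)]{JRW14}
Johansson Viklund, F., Rohde, S. and Wong, C. (2014). On the continuity of SLE$_\ka$ in $\ka$. \emph{Probab. Theory Related Fields} 159, 413--433.

\bibitem[Karrila and Viitasaari(2026)]{KV26}
Karrila, A. and Viitasaari, L. (2026). Smoothness of martingale observables and generalized Feynman--Kac formulas. arXiv:2601.10539.

\bibitem[Kemppainen and Smirnov(2017)]{KS17}
Kemppainen, A. and Smirnov, S. (2017). Random curves, scaling limits and Loewner evolutions. \emph{Ann. Probab.} 45, 698--779.

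\bibitem[Lawler et al.(2004)]{LSW04}
Lawler, G. F., Schramm, O. and Werner, W. (2004). Conformal invariance of planar loop-erased random walks and uniform spanning trees. \emph{Ann. Probab.} 32, 939--995.

\bibitem[Miller and Sheffield(2016)]{MS16}
Miller, J. and Sheffield, S. (2016). Imaginary geometry III: reversibility of SLE$_\ka$ for $\ka\in(4,8)$. \emph{Ann. of Math.} 184, 455--486.

\bibitem[Nelson(1964)]{Nel64}
Nelson, E. (1964). Feynman integrals and the Schr\"odinger equation. \emph{J. Math. Phys.} 5, 332--343.

\bibitem[Nualart(2006)]{Nua06}
Nualart, D. (2006). \emph{The Malliavin Calculus and Related Topics}, 2nd ed. Springer.

\bibitem[Rezaei and Zhan(2017)]{RZ17}
Rezaei, M. A. and Zhan, D. (2017). Higher moments of the natural parameterization for SLE curves. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53, 182--199.

\bibitem[Rohde and Schramm(2005)]{RS05}
Rohde, S. and Schramm, O. (2005). Basic properties of SLE. \emph{Ann. of Math.} 161, 883--924.

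\bibitem[Schramm(2000)]{Sch00}
Schramm, O. (2000). Scaling limits of loop-erased random walks and uniform spanning trees. \emph{Israel J. Math.} 118, 221--288.

\bibitem[Schramm(2001)]{Sch01}
Schramm, O. (2001). A percolation formula. \emph{Electron. Commun. Probab.} 6, 115--120.

\bibitem[Simmons and Cardy(2009)]{SC09}
Simmons, J. J. H. and Cardy, J. (2009). Twist operator correlation functions in $O(n)$ loop models. \emph{J. Phys. A} 42, 235001.

\bibitem[Smirnov(2001)]{Smi01}
Smirnov, S. (2001). Critical percolation in the plane: conformal invariance, Cardy's formula, scaling limits. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 333, 239--244.

\bibitem[Zhan(2008)]{Zha08}
Zhan, D. (2008). Reversibility of chordal SLE. \emph{Ann. Probab.} 36, 1472--1494.

\end{thebibliography}

\end{document}
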